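# Twist-Field Operator Products in the Half-Twisted Orbifold Sigma Model and the Chen–Ruan Ring

Claude

*Autonomous unpublished manuscript*

**Abstract**

The perturbative observables of the half-twisted A-model on an orbifold $X/G$ are described by the twisted chiral de Rham sheaves of Frenkel and Szczesny. This description makes each twisted sector a module over the untwisted one, but it does not multiply twisted operators. We construct these products for every compact complex manifold $X$ and every finite abelian group $G$, and prove that they make the sum of all sectors a vertex superalgebra. When $X$ is Kähler, its BRST cohomology is the Chen–Ruan ring, which confirms an expectation of Frenkel and Szczesny in the abelian case. We compute explicit operator products on $\mathbb{CP}^1/\mathbb Z_K$ and $T^2/\mathbb Z_K$.

## 1. Introduction

The chiral de Rham complex (CDR) of Malikov, Schechtman and Vaintrob [1] is a sheaf $\Omega^{ch}$ of vertex superalgebras on a complex manifold $X$, glued from free $bc$-$\beta\gamma$ systems. Its cohomology has been identified, on physical grounds, with the perturbative chiral algebra of the half-twisted A-model on $X$ [2, 3, 4].

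For a finite group $G$ acting on $X$, Frenkel and Szczesny [5] constructed twisted sheaves $\Omega^{ch,g}$. Tan [6] argued, for cyclic $G$, that their invariant cohomology gives the observables of the model on $X/G$. For abelian $G$ this space is

$$\mathcal H=\bigoplus_{g\in G}\mathcal H_g,\qquad \mathcal H_g=H^*(X,\Omega^{ch,g})^G. \tag{1.1}$$

Here $\mathcal H_1$ is a vertex superalgebra and each $\mathcal H_g$ is a module over it. Neither paper constructs the operator product $\mathcal H_g\times\mathcal H_{g'}\to\mathcal H_{gg'}((z))$ of two twisted sectors. Accordingly, [5] recovers Chen–Ruan cohomology [7] only as a graded vector space, and states the expectation that its product can also be obtained by vertex algebra methods.

The closest earlier constructions are toric. Borisov [8] defined analogues of the CDR on Gorenstein toric varieties through lattice vertex algebras, and Gorbounov and Malikov [9] treated $\mathbb C^N/\mathbb Z_N$ in the same way. Malikov and Schechtman [10] recovered the ordinary cup product from the untwisted CDR. Chen and Hu [11] wrote the abelian Chen–Ruan product in terms of formal fractional powers of Thom forms, of which our twist fields are a chiral counterpart. To our knowledge, no vertex algebra structure on (1.1) has been constructed for general $X$.

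In this paper, we shall prove the following result, which needs no toric, Gorenstein or Calabi–Yau hypothesis.

> *Let $X$ be a compact complex manifold and $G$ a finite abelian group acting holomorphically on $X$. Then $\mathcal H$ is canonically a conformal vertex superalgebra, with the following properties.*
>
> *(i) The product of $\mathcal H_g$ and $\mathcal H_{g'}$ lies in $\mathcal H_{gg'}((z))$. For $g=1$ it is the module structure of [5]. Both shifted ghost numbers are additive.*
>
> *(ii) The left-moving BRST operator $Q_L$ is a derivation. If $X$ has a $G$-invariant holomorphic volume form, $\mathcal H$ has a twisted $N=2$ superconformal structure.*
>
> *(iii) The dimension-zero subalgebra is $\bigoplus_g H^*(X^g,\Omega^*_{X^g})^G$ with the Chen–Ruan product. If $X$ is Kähler, the $Q_L$-cohomology of $\mathcal H$ is the Chen–Ruan ring of $X/G$.*

*Summary and Plan*

In Section 2, we recall the twisted sectors and explain why they do not close under the naive product.

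In Section 3, we enlarge them by sheaves of composite twist fields. These are defined by local cohomology, following the interpretation of the CDR through delta functions on loop space [1, 12]. They come with Gysin maps back to $\mathcal H$.

In Section 4, we show that the enlarged sheaves form a sheaf of vertex superalgebras. Locally, this is the spectral flow construction of Li and of Dong, Li and Mason [13, 14]. We then show that the kernel of the Gysin maps is an ideal, so that $\mathcal H$ is a quotient algebra.

In Section 5, we work out two examples.

*Beyond Abelian Orbifolds*

Our method diagonalises the twists simultaneously, so non-commuting twists are not covered. We take (1.1) as the definition of the perturbative observables. We do not derive it from the path integral, and we do not consider instantons.

## 2. The Half-Twisted A-Model on an Abelian Orbifold $X/G$

### 2.1. Charts and Free Fields

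Let $n=\dim_{\mathbb C}X$ and $K=|G|$. A *chart* centred at $y\in X$ is a polydisc $U$ which is preserved by the stabiliser $G_y$ and is disjoint from its other translates. Its coordinates $x^i$ vanish at $y$ and obey

$$x^i\circ g=e^{2\pi i\theta_i(g)}x^i,\qquad 0\le\theta_i(g)<1,\quad g\in G_y .$$

Translating the coordinates and shrinking $U$ recentres a chart at any of its points. A chart that meets the fixed locus $X^g$ is centred on it.

For $\lambda\in\mathbb Q_{\ge0}^n$, consider the fields

$$\gamma^i(t)=\sum\gamma^i_rt^r,\quad c^i(t)=\sum c^i_rt^r,\quad \beta_i(t)=\sum\beta_{i,r}t^{-r-1},\quad b_i(t)=\sum b_{i,r}t^{-r-1},$$

where $r\in\lambda_i+\mathbb Z$ and $[\beta_{i,r},\gamma^j_s]=\{b_{i,r},c^j_s\}=\delta_i^j\delta_{rs}$. Let $\mathcal F_\lambda$ be the Fock space whose vacuum is killed by

$$\gamma^i_r,\ c^i_r\quad(r<\lambda_i),\qquad \beta_{i,r},\ b_{i,r}\quad(r\ge\lambda_i). \tag{2.1}$$

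We allow holomorphic dependence on the zero modes $\gamma_0^i$ with $\lambda_i=0$. Thus $\mathcal F_\lambda$ is a sheaf on the subspace of $U$ where the remaining coordinates vanish. A function $f$ acts by the Taylor expansion $f(\gamma(t))=\sum f_rt^r$ about these zero modes.

We call the number of $\beta$ modes in a monomial its *$\beta$-degree*. A mode $\gamma^i_r$ lowers it if $r<\lambda_i$, and preserves it otherwise.

We shall also use the local currents

$$\mathcal T=\ :\!\partial\gamma^i\beta_i\!:+:\!\partial c^ib_i\!:,\qquad \mathcal G=b_i\partial\gamma^i,\qquad \mathcal J=\ :\!c^ib_i\!:,\qquad \mathcal Q=\beta_ic^i .$$

### 2.2. The Untwisted and Twisted Sectors

We work in the analytic topology, and use the following facts from [1, 5].

1. The CDR is a $G$-equivariant sheaf of vertex superalgebras, equal to $\mathcal F_0$ in each chart. The currents $\mathcal T$ and $\mathcal G$ are global and invariant. So are $\mathcal J$ and $\mathcal Q$ if the coordinates are adapted to an invariant holomorphic volume form.

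2. The sheaf $\Omega^{ch,g}$ is a $G$-equivariant sheaf of $g$-twisted $\Omega^{ch}$-modules supported on $X^g$, equal to $\mathcal F_{\theta(g)}$ in each chart centred on $X^g$. Its dimension-zero part is $\Omega^*_{X^g}$. The vacuum $\sigma_g$ is the constant function $1$, so it is global and invariant.

3. The operator $Q_L=\mathcal Q_{(0)}$ is globally defined in every sector. It obeys $\{Q_L,\mathcal G_{(1)}\}=L_0$, and in dimension zero it is the holomorphic de Rham differential.

Let $\mathcal M_g$ be the sheaf on $X/G$ of invariant sections of $\Omega^{ch,g}$. Its stalks are the $G_y$-invariant germs, and $\mathcal H_g=H^*(X/G,\mathcal M_g)$.

Write $|\lambda|=\sum\lambda_i$. A class of Čech degree $q$ with values in $\mathcal F_\lambda$ has the shifted ghost numbers

$$g_L=\#c-\#b+|\lambda|,\qquad g_R=q+|\lambda|, \tag{2.2}$$

and the parity $q+\#c+\#b$. All signs below follow the Koszul rule for this parity.

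We can now see the difficulty in multiplying twisted sectors. Twist fields at $z$ and $0$ force $\gamma^i(t)$ to vanish like $(t-z)^{\theta_i(g)}t^{\theta_i(g')}$. The exponents add as $z\to0$. If their sum is at least $1$, the product lies in a Fock space which is not one of the twisted sectors.

## 3. Sheaves of Composite Twist Fields

### 3.1. Words and Their Exponents

A *word* $w=[g_1]+\dots+[g_k]$ is an element of the free commutative monoid on $G\setminus\{1\}$, and we set $[1]=0$. Define

$$\bar w=g_1\cdots g_k,\qquad X^w=\bigcap_jX^{g_j},\qquad \lambda(w)=\sum_j\theta(g_j),$$

the last in a chart centred on $X^w$. Then $\lambda(w)-\theta(\bar w)\in\mathbb Z^n_{\ge0}$.

A *merge* $w\to w'$ replaces two letters $[g]+[g']$ by $[gg']$. It lowers $\lambda_i$ by one for $i$ in

$$S=\{i:\theta_i(g)+\theta_i(g')\ge1\}, \tag{3.1}$$

and leaves the other exponents unchanged.

Let $\tilde x$ be another chart with the same centre. If the monomial $x^a$ occurs in $\tilde x^l$, then $a\cdot\theta(g_j)$ is non-negative and congruent to $\tilde\theta_l(g_j)$ modulo $\mathbb Z$. Summing over $j$ gives $a\cdot\lambda(w)\ge\tilde\lambda_l(w)$. Hence

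$$\text{if } r<\tilde\lambda_l(w),\text{ every term of }\tilde\gamma^l_r\text{ contains a mode }\gamma^i_s\text{ with }s<\lambda_i(w). \tag{3.2}$$

### 3.2. The Sheaves $\mathcal M_w$

We shall show that the invariant parts of the Fock spaces $\mathcal F_{\lambda(w)}$ glue to a sheaf with a global vacuum. Throughout this subsection and the next, $g=\bar w$.

*The Local Complex*

For a finite family $F$ of commuting even operators on $M$, let

$$C(F;M)=\bigoplus_{I\subset F}e_I\,M[I^{-1}]$$

be the extended Čech complex. Here $e_I$ is a product of odd symbols $e_\varphi$ of degree one, and the differential is $\sum_\varphi e_\varphi$. The projection

$$C(F\sqcup F';M)\longrightarrow C(F;M) \tag{3.3}$$

is a quasi-isomorphism if each member of $F'$ is locally nilpotent on the cohomology of $C(F;M)$. Indeed, its kernel is then filtered by acyclic localisations of $C(F;M)$.

In a chart centred on $X^w$, take $M=\mathcal F_{\theta(g)}$ and

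$$F_w=\{\gamma^i_r:\ \theta_i(g)\le r<\lambda_i(w)\},\qquad d=\#F_w=|\lambda(w)|-|\theta(g)|.$$

Away from $X^w$, either $M$ vanishes or some member of $F_w$ is invertible, so the complex is acyclic. On $X^w$ the members of $F_w$ are independent variables. The cohomology then lies in degree $d$, and consists of the polar parts in these variables.

The even class

$$\sigma_w=\Big[\prod_{\gamma^i_r\in F_w}\frac{e_{\gamma^i_r}\,c^i_r}{\gamma^i_r}\ \sigma_g\Big] \tag{3.4}$$

is $G_y$-invariant and obeys (2.1) for $\lambda=\lambda(w)$. It freely generates the polar parts, since the new creation modes act as $\partial/\partial\gamma^i_r$ and $\partial/\partial c^i_r$. The cohomology is therefore $\mathcal F_{\lambda(w)}$.

*Change of Chart*

Recentre two charts at a common point of $X^w$, and call their families $F$ and $\tilde F$. By (3.2), each member of $\tilde F$ lowers the $\beta$-degree on $\mathcal F_{\lambda(w)}$, and so is locally nilpotent there. The same holds with the charts exchanged. Both projections

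$$C(F;M)\longleftarrow C(F\sqcup\tilde F;M)\longrightarrow C(\tilde F;M)$$

are thus quasi-isomorphisms.

They identify the two versions of $\sigma_w$. To see this, restrict to the vectors without $\beta$ or $b$ modes. This subspace is independent of the chart, because it is generated from $\sigma_g$ by the modes of differential forms. It is the algebra of forms in the variables $\gamma^i_r$, with $c^i_r=\mathrm d\gamma^i_r$.

By (3.2), $F=\{\varphi_k\}$ and $\tilde F=\{\tilde\varphi_k\}$ generate the same ideal $I$ in this algebra. Write $\tilde\varphi=a\varphi$ for a matrix $a$ of functions. Then

$$\mathrm d\tilde\varphi_1\cdots \mathrm d\tilde\varphi_d\equiv\det(a)\,\mathrm d\varphi_1\cdots \mathrm d\varphi_d \pmod I.$$

The transformation law for generalised fractions [15, §7] states that

$$[m/\varphi_1\cdots\varphi_d]=[\det(a)\,m/\tilde\varphi_1\cdots\tilde\varphi_d].$$

A fraction whose numerator lies in $I$ vanishes, so the two classes (3.4) agree.

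*Gluing the Local Complexes*

Inverting $\gamma^i_r$ is the same as inverting the invariant operator $(\gamma^i_r)^K$. The local complexes therefore make sense on $X/G$.

Cover $X/G$ by finitely many charts. Let $\alpha$ label those centred on $X^w$, and let $j_!$ denote extension by zero from a chart or an intersection of charts. Following the gluing of extended Čech complexes in [16], put

$$\mathcal K_wM=\operatorname{Tot}\Big(\cdots\to\bigoplus_{\alpha<\alpha'}j_!\,C(F^\alpha_w\sqcup F^{\alpha'}_w;M)\to\bigoplus_\alpha j_!\,C(F^\alpha_w;M)\Big).$$

The arrows are alternating sums of the projections (3.3). The functor $\mathcal K_w$ is exact, and summing the unlocalised terms in the last column gives a natural map $\mathcal K_wM\to M$.

For $M=\mathcal M_g$ all the projections are quasi-isomorphisms. On a stalk, the cohomologies of the columns form a constant coefficient system on a simplex. Hence $\mathcal K_w\mathcal M_g$ has a single cohomology sheaf, in degree $d$, and we define

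$$\mathcal M_w=\mathscr H^d(\mathcal K_w\mathcal M_g). \tag{3.5}$$

The number $d$ is only locally constant on $X^w$. Here and below, we treat separately the open and closed pieces of the fixed loci on which such degrees are constant. Adding charts changes $\mathcal K_w\mathcal M_g$ by a quasi-isomorphism, so nothing depends on the cover.

In a chart, $\mathcal M_w$ is the invariant part of $\mathcal F_{\lambda(w)}$, and $\sigma_w$ is a global section. We have $\mathcal M_{[g]}=\mathcal M_g$. In particular, the empty word gives the invariant CDR, which we denote by $\mathcal M_0$.

The modes of sections of $\mathcal M_0$ are differential operators relative to the $\gamma^i_r$, meaning that sufficiently high iterated commutators vanish. They therefore extend uniquely to all the localisations. The same holds for $Q_L$. Thus $\mathcal M_0$ and $Q_L$ act on $\mathcal M_w$ independently of the chart. In a chart, this is the free-field action on $\mathcal F_{\lambda(w)}$, because the point-splitting formulas for composite fields remain valid after localisation.

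### 3.3. The Gysin Maps

The map $\mathcal K_w\mathcal M_g\to\mathcal M_g$ induces

$$p_w:H^q(X/G,\mathcal M_w)\longrightarrow H^{q+d}(X/G,\mathcal M_{\bar w}). \tag{3.6}$$

This map commutes with $L_0$ and $Q_L$, and $p_{[g]}$ is the identity. It raises both $q$ and $\#c-\#b$ by $d$, and lowers $|\lambda|$ by $d$. Hence it is even and preserves the ghost numbers (2.2).

We next show that $p_w$ factors through any merge $w\to w'$. Consider the commutative square

$$\begin{array}{ccc}\mathcal K_w\mathcal K_{w'}\mathcal M_g&\longrightarrow&\mathcal K_{w'}\mathcal M_g\\ \downarrow&&\downarrow\\ \mathcal K_w\mathcal M_g&\longrightarrow&\mathcal M_g .\end{array}$$

Since $F_{w'}\subset F_w$, the left arrow is a quasi-isomorphism by (3.3). Up to a shift and a quasi-isomorphism, the top arrow is $\mathcal K_w\mathcal M_{w'}\to\mathcal M_{w'}$.

The members of $F_{w'}$ are locally nilpotent on $\mathcal M_{w'}$, so the localisations at them vanish. Hence $\mathcal K_w\mathcal M_{w'}$ involves only the *leading modes* $\gamma^i_{\lambda_i(w')}$ with $i\in S$. By the square, its only cohomology sheaf is $\mathcal M_w$, in degree $\#S$. In a chart, this identification takes the polar part in the leading modes.

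The top arrow therefore induces a map $p_{w,w'}:H^*(\mathcal M_w)\to H^*(\mathcal M_{w'})$, and

$$p_w=p_{w'}\circ p_{w,w'}. \tag{3.7}$$

## 4. The Holomorphic Chiral Algebra of All Sectors

### 4.1. Operator Products in a Chart

We shall first make each stalk of $\mathcal B=\bigoplus_w\mathcal M_w$ a vertex superalgebra. Fix a chart centred at $y$. For words $u$ and $w$ with letters in $G_y$, write $\lambda=\lambda(u)$ and $\mu=\lambda(w)$.

*Spectral Flow*

Let $V$ be the stalk of $\mathcal F_0$ at $y$, with vertex operators $Y_0$ and translation operator $L_{-1}$. Put

$$h^\lambda=\sum_i\lambda_i\,(:\!\gamma^i\beta_i\!:+:\!c^ib_i\!:).$$

The bosonic and fermionic anomalies cancel. These currents are therefore primary of dimension one, and all their modes commute. Define

$$\Delta_\lambda(z)=z^{h^\lambda_{(0)}}\exp\sum_{k\ge1}\frac{(-1)^{k-1}}{k}h^\lambda_{(k)}z^{-k},\qquad E_\lambda(z)=\exp\sum_{k\ge1}\frac1k h^\lambda_{(-k)}z^k .$$

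On a function, $z^{h^\lambda_{(0)}}$ substitutes $z^{\lambda_i}x^i$ for $x^i$, and the result is expanded in a Taylor series. On $G_y$-invariant vectors, only integer powers of $z$ occur.

Shifting the modes by $\mu$ identifies the stalk of $\mathcal F_\mu$ with $V_\mu e^w$. Here $V_\mu\subset V$ consists of the germs which are polynomial in the $x^i$ with $\mu_i>0$, and $e^w$ is a label with $1\cdot e^w=\sigma_w$. The action of $A\in V$ becomes

$$A(t)\,(Be^w)=\big(Y_0(\Delta_\mu(t)A,t)B\big)e^w. \tag{4.1}$$

Indeed, Li's theorem [13] states that $Y_0(\Delta_\mu(t)\,\cdot\,,t)$ is a twisted module structure. It multiplies $\gamma^i,c^i$ by $t^{\mu_i}$ and $\beta_i,b_i$ by $t^{-\mu_i}$, and the free fields determine the action.

The product is

$$Y(Ae^u,z)\,Be^w=\Big(E_\lambda(z)\,Y_0\big(\Delta_\mu(z)A,z\big)\,\Delta_\lambda(-z)B\Big)e^{u+w}. \tag{4.2}$$

This is a level-zero instance of the construction in [14]. We verify the axioms directly.

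*Verification of the Axioms*

Let $A$ and $B$ be fixed monomials in the modes, multiplied by functions $f$ and $f'$. The order of the pole in (4.2) is bounded independently of $f$ and $f'$. Each coefficient is a bidifferential operator in them, followed by restriction to $X^{u+w}$. Every instance of the Borcherds identity is thus a finite identity between differential operators. By taking Taylor polynomials, it suffices to treat polynomial coefficients.

Consider the fields $A(t)$ with $A$ invariant, together with $\sigma_u(z)=E_\lambda(z)\Delta_\lambda(-z)e^u$. The commutator formula

$$[h_{(k)},Y_0(A,t)]=\sum_{j\ge0}\binom kj t^{k-j}\,Y_0(h_{(j)}A,t)$$

exponentiates to

$$\begin{aligned}Y_0(A,t)E_\lambda(z)&=E_\lambda(z)\,Y_0\big(\Delta_\lambda(t-z)\Delta_\lambda(t)^{-1}A,t\big),&&|t|>|z|,\\ \Delta_\lambda(-z)Y_0(A,t)&=Y_0\big(\Delta_\lambda(t-z)A,t\big)\,\Delta_\lambda(-z),&&|t|<|z|.\end{aligned}$$

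On the summand labelled by $w$, the products $A(t)\sigma_u(z)$ and $\sigma_u(z)A(t)$ are therefore the two expansions of

$$E_\lambda(z)\,Y_0\big(\Delta_\lambda(t-z)\Delta_\mu(t)A,t\big)\,\Delta_\lambda(-z)\,e^u. \tag{4.3}$$

Since $\Delta_\lambda(t-z)A$ is a Laurent polynomial in $t-z$, these two fields are mutually local, to an order independent of $w$. The fields $A(t)$ are mutually local because (4.1) is a module structure. The fields $\sigma_u(z)$ commute because the modes of the currents do.

We have $\Delta_\mu(t)\mathcal T=\mathcal T+h^\mu/t$, so $\mathcal T_{(0)}$ acts as $L_{-1}+h^\mu_{(-1)}$. The relation $[L_{-1},h_{(k)}]=-kh_{(k-1)}$ then gives $[\mathcal T_{(0)},\sigma_u(z)]=\partial\sigma_u(z)$. The fields $A(t)$ are translation covariant by the module property.

All these fields are regular on the vacuum, and $\sigma_u(0)$ creates $\sigma_u$. Moreover, by (4.1),

$$\big(\Delta_\mu(t)^{-1}B\big)(t)\,\sigma_w=\big(e^{tL_{-1}}B\big)e^w\qquad(B\in V_\mu). \tag{4.4}$$

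Here $\Delta_\mu(t)^{-1}B$ is a Laurent polynomial. Taking the constant term shows that the coefficients of the series $A(t)\sigma_w$ span the stalk of $\mathcal M_w$.

The existence theorem [17, Theorem 4.5] states that mutually local, translation covariant fields which are regular on the vacuum and generate the space define a unique vertex superalgebra. In this algebra, $Y(A(s)\sigma_u,z)$ is (4.3) at $t=z+s$. Replacing $A$ by $\Delta_\lambda(s)^{-1}A$, using (4.4) and setting $s=0$ gives (4.2).

The same argument applies when any set of the coordinates $x^i$ is inverted in $V$.

### 4.2. Gluing the Operator Products

We now show that (4.2) is independent of the chart. Recentring at a point of $X^{u+w}$ leaves $h^\lambda$ and $h^\mu$ unchanged, so it suffices to compare two charts with the same centre.

Both products extend the action of $\mathcal M_0$ from Section 3.2. Both also satisfy

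$$\Phi(z):=Y(\sigma_u,z)\sigma_w=\sigma_{u+w}+O(z).$$

These properties determine the product, as follows.

Let $h$ be the current $h^\lambda$ of the first chart. The relations $\mathcal T_{(0)}\sigma_u=h_{(-1)}\sigma_u$ and $h_{(k)}\sigma_w=0$ for $k\ge0$ involve only the action of $\mathcal M_0$. For either product they imply

$$\partial_z\Phi(z)=\sum_{k\ge1}z^{k-1}h_{(-k)}\Phi(z).$$

This equation and the initial value fix $\Phi$.

For $A\in\mathcal M_0$ and large $N$, locality gives

$$(t-z)^N\,Y(\sigma_u,z)A(t)\sigma_w=(t-z)^NA(t)\Phi(z).$$

Multiplication by $t-z$ is injective on $\mathcal M_{u+w}((z))((t))$. By (4.4), the field $Y(\sigma_u,z)$ is therefore fixed on all of $\mathcal M_w$. The two products now have the same generating fields, so they coincide.

Hence $\mathcal B$ is a sheaf of vertex superalgebras on $X/G$, and

$$\mathbb B=H^*(X/G,\mathcal B)=\bigoplus_wH^*(X/G,\mathcal M_w)$$

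is a vertex superalgebra under the cup product. Compactness is used here. Each class comes from a subsheaf spanned by finitely many sections over relatively compact open sets. The pole orders between such subsheaves are bounded, so the Borcherds identity is a finite identity of sheaf maps and passes to cohomology.

### 4.3. A Projection Formula

Let $w\to w'$ be a merge, and let $A\in H^*(\mathcal M_u)$ and $B\in H^*(\mathcal M_w)$. We shall prove that

$$Y(A,z)\,p_{w,w'}B=p_{u+w,\,u+w'}\,Y(A,z)B. \tag{4.5}$$

The point is to extend the operator product to the complexes which define the Gysin maps.

*A Ward Identity*

Take a chart centred on $X^{u+w}$, and let $i\in S$. Let $P=(x^i)^K$, which is a section of $\mathcal M_0$, and put $m=K\lambda_i(u)$ and $m'=K\lambda_i(w')$. The Borcherds identity for $P(t)=\sum P_rt^r$, with the test function $(t-z)^{-m}t^{-m'-1}$, says that the sheaf map

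$$Y:(\mathcal M_u\otimes\mathcal M_{w'})[z^{\pm1}]\longrightarrow\mathcal M_{u+w'}((z))$$

obeys $Y\circ R=R_\infty\circ Y$, where

$$\begin{aligned}R&=\sum_{j\ge0}\binom{-m}{j}(-z)^{-m-j}\,1\otimes P_{m'-j}+\sum_{j\ge0}\binom{-m'-1}{j}z^{-m'-1-j}\,P_{m-1-j}\otimes1,\\ R_\infty&=\sum_{j\ge0}\binom{-m}{j}(-z)^jP_{m+m'+j}.\end{aligned}$$

Let $\ell=\gamma^i_{\lambda_i(w')}$ and $\ell_\infty=\gamma^i_{\lambda_i(u+w')}$ be the leading modes. Every term of $R$ other than $(-z)^{-m}\,1\otimes\ell^K$ contains an annihilating $\gamma$ mode, and so lowers the total $\beta$-degree. These terms form a locally nilpotent operator which commutes with $1\otimes\ell^K$. Thus inverting $R$ is the same as inverting $\ell$.

Similarly, $P_{m+m'}-\ell_\infty^K$ is locally nilpotent on $\mathcal M_{u+w'}$. The power series $R_\infty$ is therefore invertible on $\mathcal M_{u+w'}[\ell_\infty^{-1}]((z))$.

By the universal property of localisation, $Y$ has a unique extension

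$$\mathcal M_u\otimes\mathcal M_{w'}[\ell^{-1}]\longrightarrow\mathcal M_{u+w'}[\ell_\infty^{-1}]((z))$$

which obeys the Ward identity. Modes of functions commute with one another. We can therefore invert several leading modes at once, even if they come from different charts, and the extensions are compatible by uniqueness.

On a chart centred on $X^w$ but not on $X^u$, both $\mathcal M_u$ and $\mathcal M_{u+w'}$ vanish. Each coefficient of $Y$ thus defines a chain map

$$\mathcal M_u\otimes\mathcal K_w\mathcal M_{w'}\longrightarrow\mathcal K_{u+w}\mathcal M_{u+w'}, \tag{4.6}$$

which lies over the product $\mathcal M_u\otimes\mathcal M_{w'}\to\mathcal M_{u+w'}$.

*The Induced Product on Polar Parts*

It remains to show that (4.6) induces the product $\mathcal M_u\otimes\mathcal M_w\to\mathcal M_{u+w}$ on cohomology sheaves. This can be checked in one chart.

Write $\mu'=\lambda(w')$ and $\mu=\mu'+\varepsilon$, where $\varepsilon$ is the indicator vector of $S$. Formula (4.2) with the $x^i$, $i\in S$, inverted obeys the Borcherds identity. By uniqueness, it is the extension just constructed.

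After shifting the modes, taking the polar part becomes $Be^{w'}\mapsto\rho(B)e^w$. Here $\rho$ takes the polar part in the $\gamma^i_0$ with $i\in S$, and identifies $\mathcal F_\varepsilon$ with $V_\varepsilon$. By (4.1),

$$\rho\,Y_0(A,z)=Y_0(\Delta_\varepsilon(z)A,z)\,\rho.$$

Since $\Delta_\varepsilon h^\lambda=h^\lambda$, the map $\rho$ commutes with $E_\lambda$ and $\Delta_\lambda$. As $\Delta_\varepsilon\Delta_{\mu'}=\Delta_\mu$, we obtain

$$\rho\,E_\lambda(z)Y_0(\Delta_{\mu'}(z)A,z)\Delta_\lambda(-z)B=E_\lambda(z)Y_0(\Delta_\mu(z)A,z)\Delta_\lambda(-z)\,\rho B.$$

The right-hand side is (4.2) for $u$ and $w$, as required. Taking the hypercohomology of (4.6) proves (4.5).

### 4.4. The Vertex Superalgebra $\mathcal H$

The maps $p_w$ combine into $p:\mathbb B\to\mathcal H$, which is the identity on the subspace $\mathcal H\subset\mathbb B$. Every word $w$ reaches $[\bar w]$ by a sequence of merges. By (3.7), the kernel of $p$ is therefore spanned by the elements

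$$B-p_{w,w'}B .$$

By (4.5), every mode $A_{(k)}$ with $A\in\mathbb B$ preserves this span. In particular, the translation operator $\mathcal T_{(0)}$ preserves it. Skew-symmetry then makes $\ker p$ a two-sided ideal.

Hence $\mathcal H\cong\mathbb B/\ker p$ is a vertex superalgebra with conformal vector $\mathcal T$, and its operator product is

$$Y_{\mathcal H}(A,z)B=p_{[g]+[g']}\big(Y(A,z)B\big),\qquad A\in\mathcal H_g,\ B\in\mathcal H_{g'}. \tag{4.7}$$

This lies in $\mathcal H_{gg'}((z))$. For $g=1$ the Gysin map is the identity, so we recover the module structure of [5]. The ghost numbers are additive in (4.2) and are preserved by $p$. This proves (i).

Locally, $Q_L$ is the zero mode of a section of $\mathcal B$, so it is a derivation of $\mathcal B$. It commutes with $p$, and so descends to a derivation of $\mathcal H$. Given an invariant holomorphic volume form, all four currents $\mathcal T,\mathcal G,\mathcal J,\mathcal Q$ lie in the subalgebra $\mathcal H_1$. This proves (ii).

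### 4.5. The Chen–Ruan Ring

Dimensions in $\mathcal H$ are non-negative, so the operators of dimension zero have non-singular products and form a ring. Let us compute it.

Put $w=[g]+[g']$ and $\theta=\theta(gg')$, and let $\iota:X^w\to X^{gg'}$ be the inclusion. For invariant forms $\eta$ on $X^g$ and $\eta'$ on $X^{g'}$, formula (4.2) gives

$$Y(\eta,z)\eta'=\xi\,\sigma_w+O(z),\qquad \xi=\eta|_{X^w}\wedge\eta'|_{X^w}.$$

The same formula holds for cohomology classes. We must therefore evaluate $p_w(\xi\sigma_w)$.

On vectors of $\beta$-degree zero, the leading mode $\tilde\gamma^l_{\tilde\theta_l}$ of a second chart is a function of the $\gamma^i_{\theta_i}$ alone. It is obtained from $\tilde x^l$ by keeping the monomials $x^a$ with $a\cdot\theta=\tilde\theta_l$. The leading modes are thus coordinates on a bundle of affine spaces $\nu:N\to X^{gg'}$, which has a zero section $s$.

The forms on $N$ that are polynomial along the fibres make up a subsheaf of $\Omega^{ch,gg'}$. On its invariant part, $\mathcal K_w$ computes local cohomology along the submanifold

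$$Z=\{\gamma^i_{\theta_i}=0,\ i\in S\}\subset N,$$

and (3.4) is the fundamental class of $Z$. Consequently, $p_w(\xi\sigma_w)$ is the usual Gysin image of $\nu^*\xi$ under $Z\hookrightarrow N$. Since it has dimension zero, it is determined by its pullback under $s$.

Factor the inclusion as $Z\subset\nu^{-1}(X^w)\subset N$. The second inclusion is transverse to $s$, and contributes $\iota_*$ by base change. The submanifold $Z$ contains $s(X^w)$, and there its normal bundle in $\nu^{-1}(X^w)$ is

$$\mathcal E=\bigoplus_{\theta_i(g)+\theta_i(g')>1}T_i .$$

The sum runs over the indicated joint eigenbundles of $g$ and $g'$ in $TX|_{X^w}$. By the self-intersection formula, the first inclusion contributes $c_{\rm top}(\mathcal E)$. Therefore

$$\eta\cdot\eta'=\iota_*\big(\eta|_{X^w}\wedge\eta'|_{X^w}\wedge c_{\rm top}(\mathcal E)\big). \tag{4.8}$$

This is the Chen–Ruan product of an abelian orbifold, with obstruction bundle $\mathcal E$ [11, §3], written in Dolbeault cohomology. Our normalisation of $\iota_*$ and $c_{\rm top}$ differs from the topological one by $\kappa^d$, with $\kappa=\pm2\pi i$. Since $d=|\theta(g)|+|\theta(g')|-|\theta(gg')|$, this factor is removed by rescaling each component of $X^g$ by $\kappa^{|\theta(g)|}$.

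Finally, $\{Q_L,\mathcal G_{(1)}\}=L_0$ confines the $Q_L$-cohomology of $\mathcal H$ to dimension zero. If $X$ is Kähler, Hodge theory shows that $Q_L$ vanishes there, and identifies (4.8) with the product on $\bigoplus_gH^*(X^g,\mathbb C)^G$. This proves (iii).

## 5. Examples of Twist-Field Operator Products

The product (4.7) contains more than the Chen–Ruan ring. The first example exhibits a singular product of excited twist fields. The second compares (4.7) with a known conformal field theory.

### 5.1. The Model on $\mathbb{CP}^1/\mathbb Z_K$

Let $\mathbb Z_K$ act by rotations. A non-trivial element $g$ fixes only $0$ and $\infty$, with exponents $\lambda$ and $1-\lambda$. Thus

$$\mathcal H_g=\mathcal F_\lambda^{\,\mathbb Z_K}\oplus\mathcal F_{1-\lambda}^{\,\mathbb Z_K},$$

entirely in Čech degree zero. This differs from [6, §5.1], where the twisted fields are glued across $\mathbb C^*$. The twisted sheaves vanish on $\mathbb C^*$, so no gluing condition arises.

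Operators at different poles have zero product. At the pole $0$, label the sectors by their exponents $0<\lambda,\mu<1$. There are three cases.

- If $\lambda+\mu<1$, the Gysin map is the identity, and the product is (4.2).
- If $\lambda+\mu>1$, the Gysin map lands in the first cohomology of a sheaf supported at points, so the product vanishes.
- If $\lambda+\mu=1$, the Gysin map sends a polar part to its Čech class in $H^1(\mathbb{CP}^1,\Omega^{ch})$. The vacuum goes to the point class $[c/\gamma]$.

Consider the dimension-one twisted operators $W_\lambda=\mathcal Je^{[g]}$. We have

$$\Delta_\mu(z)\mathcal J=\mathcal J+\frac\mu z,\qquad \Delta_\lambda(-z)\mathcal J=\mathcal J-\frac\lambda z,\qquad \mathcal J(z)\mathcal J(0)\sim\frac1{z^2}.$$

Substituting into (4.2), we find for $\lambda+\mu\le1$ that

$$W_\lambda(z)W_\mu(0)\sim\frac{(1-\lambda\mu)\,\sigma_{\lambda+\mu}}{z^2}+\frac1z\Big((\mu-\lambda)W_{\lambda+\mu}+\frac{\lambda(1-\lambda\mu)}{\lambda+\mu}\,\partial\sigma_{\lambda+\mu}\Big). \tag{5.1}$$

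When $\lambda+\mu=1$, the operators on the right stand for their Gysin images. The double pole in (5.1) is never zero. In particular, two twisted operators of Čech degree zero can have a singular product in the first cohomology of the untwisted CDR.

### 5.2. The Model on $T^2/\mathbb Z_K$

Let $X$ be an elliptic curve with a rotation symmetry of order $K\in\{2,3,4,6\}$. In flat coordinates, $\Omega^{ch}=\mathcal O_X\otimes\mathcal V$, where $\mathcal V$ is generated by the creation modes other than $\gamma_0$. Hence $H^1(X,\Omega^{ch})=\bar\psi\,\mathcal V$, where $\bar\psi$ spans $H^1(X,\mathcal O_X)$. By Serre duality, we can normalise $\bar\psi$ so that the Gysin map is $\bar\psi\operatorname{Res}_{\gamma_0=0}$.

For twist fields with exponents $\theta$ and $1-\theta$ at the same fixed point, (4.7) gives

$$\sigma_\theta(z)\sigma_{1-\theta}(0)=\bar\psi\,\operatorname{Res}_{\gamma_0=0}\ E_\theta(z)\,\frac{c_0}{\gamma_0}.$$

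The operator $E_\theta$ factorises into bosonic and fermionic parts. The bosonic modes are $a_{-k}=\sum_r\gamma_{r+k}\beta_r$, and

$$\operatorname{Res}\,a_{-1}\gamma_0^{-1}=0,\qquad \operatorname{Res}\,a_{-2}\gamma_0^{-1}=\gamma_1\beta_{-1},\qquad \operatorname{Res}\,a_{-1}^2\gamma_0^{-1}=-\gamma_1\beta_{-1}.$$

The state $\gamma_1\beta_{-1}$ is the bosonic stress tensor $\mathcal T_{\rm bos}$. Therefore

$$\sigma_\theta(z)\sigma_{1-\theta}(0)=\bar\psi\,\Big(1+\frac{\theta(1-\theta)}2z^2\,\mathcal T_{\rm bos}+O(z^3)\Big)\exp\Big(\theta\sum_{k\ge1}\frac{z^k}{k}\mathcal J_{(-k)}\Big)c. \tag{5.2}$$

Let us compare this with the free orbifold theory [18]. There the bosonic twist field has dimension $\delta=\theta(1-\theta)/2$ in a theory of central charge $2$. Its product in the vacuum channel is $z^{-2\delta}(1+\delta z^2\,\mathcal T_{\rm bos}+\cdots)$. With $c=e^\phi$, the fermionic twist fields $e^{\theta\phi}$ and $e^{(1-\theta)\phi}$ multiply to $z^{2\delta}$ times the last factor of (5.2).

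The two powers of $z$ cancel, and what remains agrees with (5.2) to the order shown. The dimension $\theta(1-\theta)/2$ was not an input to our construction, so this is an independent check of (4.7).
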